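\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\der}{\partial}
\newcommand{\gln}{\mathfrak{gl}_N}
\newcommand{\m}{\mathfrak m}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\V}{\mathcal V}
\newcommand{\Llb}{{\La,\la,b}}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rdet}{rdet}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

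\title[Baxter operators and spaces of quasi-exponentials]
{Gaussian Baxter operators\\ and spaces of quasi-exponentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Bethe algebra of the $\gln$ Gaudin model with distinct twist
parameters, acting on a weight subspace of a tensor product of irreducible
polynomial modules. By a theorem of Mukhin, Tarasov and Varchenko, its image is
the algebra of functions on a Schubert intersection in a variety of spaces of
quasi-exponentials, and the weight subspace is the coregular representation.
We give a short proof of this theorem. It is based on an explicit formula for
operator-valued quasi-exponentials as Gaussian averages of tensor products of
$N\times N$ matrices. The proof uses neither the Bethe ansatz nor opers, and it
assumes no result about the Gaudin model.
\end{abstract}

\maketitle

\section{Introduction}

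Mukhin, Tarasov and Varchenko showed in \cite{MTV1} that the spectrum of the
twisted $\gln$ Gaudin model is, as a scheme, an intersection of Schubert cells.
The purpose of this paper is to give a short proof of their theorem.

The Bethe algebra $\B$ of the model depends on distinct complex numbers
$K_1,\dots,K_N$. It acts on the subspace of weight $\la$ in a tensor product
$\otimes_{s=1}^kL_{\la^{(s)}}(b_s)$ of evaluation modules at distinct points.
Let $\cO_\Llb$ be the algebra of functions on the scheme of spaces spanned by
quasi-exponentials $e^{K_iu}p_i(u)$, $\deg p_i=\la_i$, and having ramification
$\la^{(s)}$ at $b_s$ for every $s$. The theorem identifies the image of $\B$
with $\cO_\Llb$ and the weight subspace with the coregular representation
$(\cO_\Llb)^*$. We prove it in this generality, nonreduced intersections
included.

The argument starts from a formula for operator-valued polynomials
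$Q_1(u),\dots,Q_N(u)$, see \eqref{Q} and \eqref{Qsum}. Integration by parts
shows that they commute and that the functions $e^{K_iu}Q_i(u)$ solve the
universal differential equation. The leading terms of their coefficients are
elementary symmetric polynomials. Hence a weight subspace of the module $\V^S$
of symmetric vector-valued polynomials is free of rank one over the algebra of
these coefficients. The weight subspace of the tensor product turns out to be a
quotient of this free module, and a dimension count finishes the proof.

The proof in \cite{MTV1} draws on earlier papers for the commutativity of $\B$,
the construction of Bethe vectors, their eigenvalues, and their completeness
for generic parameters. It also uses the structure of Weyl modules, a
generalized Capelli identity, and a comparison, made in \cite{MTV2}, of two
systems of equations for the intersection. None of these results is needed
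here. The facts that we quote are classical: Schur--Weyl duality, centrality of
the Capelli determinant, the Giambelli formula with basic intersection theory,
and the Gorenstein property of complete intersections.

There are other approaches. Feigin, Frenkel and Rybnikov \cite{FFR} proved
cyclicity and described the annihilator of the module for any simple Lie
algebra, using the center at the critical level and opers with an irregular
singularity. For spaces of polynomials, Purbhoo \cite{P} and Karp and Purbhoo
\cite{KP} obtained the correspondence between eigenspaces and points without
the Bethe ansatz, from identities in the group algebra of the symmetric group.
The isomorphism of schemes in \cite{KP} relies on \cite{MTV2}, and the
extension of \cite{KP} to quasi-exponentials in \cite{KMT} takes the theorem of
\cite{MTV1} as an input.

Several of our ingredients come from earlier work. The matrix \eqref{g} is a
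version, with commuting entries, of the oscillator Lax matrix from which Baxter
operators of the XXX chain are built in \cite{BFLMS}. Our Gaussian average
takes the place of the oscillator trace. The problem of constructing universal
Baxter operators was raised in \cite{CT2}, and Baxter operators of the
$\mathfrak{sl}_2$ Gaudin model are related to Hecke operators in \cite{EFK}.
The existence of quasi-exponential solutions is known from \cite{MTV4}.
Lemma~\ref{cramer} is due to Chervov and Talalaev \cite{CT1}, and we prove it
by the method of \cite{CF}. The leading term of the isomorphism in
Theorem~\ref{global} appears in \cite{RSTV} as its limit for large $K_i$.
Finally, we keep three ideas of \cite{MTV1}: to treat $\V^S$ first, to separate
its subquotients by their exponents at $b_1,\dots,b_k$, and to find
$\dim\cO_\Llb$ by Schubert calculus.

\medskip
Section~\ref{reps} describes the modules. The operators $Q_i(u)$ are
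constructed in Section~\ref{bethe}, and Section~\ref{spaces} treats the
algebras of functions. The main result, Theorem~\ref{main}, is proved in
Section~\ref{isos} together with the two companion isomorphisms of
\cite{MTV1}. Two corollaries are given in Section~\ref{apps}.

\section{Modules over the current algebra}
\label{reps}

\subsection{Lie algebra $\gln$}
We write $e_{ij}$ for the standard basis of $\gln$. On the space $V=\C^N$ of
columns, with basis $v_1,\dots,v_N$, the element $e_{ij}$ acts by the matrix
$E_{ij}=v_iv_j^T$. The subspace of weight $\la$ in a module $M$ is denoted by
$(M)_\la$.

All partitions have at most $N$ parts. For a partition $\mu$, let $L_\mu$ be
the irreducible module with highest weight $\mu$. Its character is the Schur
polynomial $s_\mu$. Put
\[
d_i(\mu)=\mu_i+N-i,\qquad i=1,\dots,N.
\]
The row determinant of a matrix is
$\rdet(a_{ij})=\sum_{\sigma\in S_N}(-1)^\sigma a_{1\sigma(1)}\cdots
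a_{N\sigma(N)}$. For $m\in\C$, the Capelli determinant
$\rdet\bigl((m-N+i)\delta_{ij}-e_{ji}\bigr)$ is central in $U(\gln)$, see
\cite{HU}. All its terms except the diagonal one kill a highest weight vector,
so
\begin{equation}
\label{capelli}
\rdet\bigl((m-N+i)\delta_{ij}-e_{ji}\bigr)\big|_{L_\mu}
=\prod_{i=1}^N\bigl(m-d_i(\mu)\bigr).
\end{equation}

\subsection{Evaluation modules}
For the current algebra $\gln[t]=\gln\otimes\C[t]$ we use the series
$e_{ij}(u)=\sum_{r\ge0}(e_{ij}\otimes t^r)\,u^{-r-1}$. If $M$ is a
$\gln$-module and $c\in\C$, then $M(c)$ is the space $M$ with $e_{ij}(u)$
acting as $e_{ij}/(u-c)$.

Throughout the paper, $b=(b_1,\dots,b_k)$ is a sequence of distinct complex
numbers, $\La=(\la^{(1)},\dots,\la^{(k)})$ is a sequence of partitions,
$n_s=|\la^{(s)}|$, and $n=n_1+\dots+n_k$. We also fix a weight
$\la\in\Z_{\ge0}^N$ with $\la_1+\dots+\la_N=n$. Set
\[
L_\La(b)=\otimes_{s=1}^kL_{\la^{(s)}}(b_s),\qquad
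\M_\Llb=\bigl(L_\La(b)\bigr)_\la .
\]
The symbol $\La'$ will stand for an arbitrary sequence of $k$ partitions of
the same sizes $n_1,\dots,n_k$.

\subsection{The module $\V^S$}
Let $\C[z]=\C[z_1,\dots,z_n]$ and $\V=V^{\otimes n}\otimes\C[z]$. The current
algebra acts on $\V$ through the algebra $R=\End(V^{\otimes n})\otimes\C[z]$:
\[
e_{ij}(u)=\sum_{s=1}^n\frac{E_{ij}^{(s)}}{u-z_s}\,,
\]
where the superscript indicates a tensor factor. This action commutes with the
group $S_n$, which permutes the tensor factors and the variables at the same
time. Let $\V^S$ be the submodule of $S_n$-invariants, and let
$\M_\la=(\V^S)_\la$.

The group $S_n$ permutes transitively the standard basis vectors of
$(V^{\otimes n})_\la$. Hence, taking the coefficient of
$v_1^{\otimes\la_1}\otimes\dots\otimes v_N^{\otimes\la_N}$, we get an
identification
\begin{equation}
\label{sym}
\M_\la=\C[z]^{S_{\la_1}\times\dots\times S_{\la_N}}
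=\C[\,\sigma_{ij}\mid 1\le i\le N,\ 1\le j\le\la_i\,],
\end{equation}
which preserves the degree in $z$. Here the variables are divided into
consecutive groups of sizes $\la_1,\dots,\la_N$, and $\sigma_{ij}$ is the
$j$-th elementary symmetric polynomial of the $i$-th group.

\subsection{Subquotients of $\V^S$}

\begin{lem}
\label{quot}
The $\gln[t]$-module $\V^S$ has a quotient $W$ with a finite filtration by
submodules such that all successive quotients have the form $L_{\La'}(b)$, and
$\La'=\La$ for exactly one of them.
\end{lem}

\begin{proof}
Let $c\in\C^n$ be the point whose first $n_1$ coordinates are $b_1$, whose next
$n_2$ coordinates are $b_2$, and so on. Let $\m\subset\C[z]$ be its ideal and
$\Gamma=S_{n_1}\times\dots\times S_{n_k}$ its stabilizer. Put
$W_r=(\V/\m^r\V)^\Gamma$, so that $W_0=0$. The map $\V^S\to W_r$ is surjective.
Indeed, by the Chinese remainder theorem an element of $W_r$ has a lift
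$v\in\V$ vanishing to order at least $r$ at the other points of the orbit
$S_nc$, and then $|\Gamma|^{-1}\sum_{\sigma\in S_n}\sigma v$ is a lift in
$\V^S$.

By Schur--Weyl duality,
$\otimes_sV(b_s)^{\otimes n_s}=\bigoplus_{\La'}L_{\La'}(b)\otimes U_{\La'}$
with irreducible $\Gamma$-modules $U_{\La'}$. So the kernel of
$W_{r+1}\to W_r$ is
\[
(\m^r\V/\m^{r+1}\V)^\Gamma=\bigoplus_{\La'}L_{\La'}(b)\otimes
\bigl(U_{\La'}\otimes\m^r/\m^{r+1}\bigr)^\Gamma .
\]
Every irreducible $\Gamma$-module occurs in
$\bigoplus_r\m^r/\m^{r+1}\simeq\C[z]$, as one sees by restricting polynomials
to a free orbit. Thus for large $r$ the module $W_r$ has a descending
filtration with successive quotients $L_{\La'}(b)$, among which $L_\La(b)$
occurs. Let $W$ be the quotient of $W_r$ by the term of the filtration just
below the first such occurrence.
\end{proof}

\section{Bethe algebra and Baxter operators}
\label{bethe}

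\subsection{Universal differential operator}
Fix distinct complex numbers $K_1,\dots,K_N$. Let $\der=d/du$ and
$D_{ij}=\delta_{ij}(\der-K_i)-e_{ji}(u)$. The \emph{universal differential
operator} is
\[
\D^\B=\rdet(D_{ij})=\der^N+\sum_{i=1}^NB_i(u)\,\der^{N-i},\qquad
B_i(u)=\sum_{j\ge0}B_{ij}u^{-j}.
\]
The \emph{Bethe algebra} is the unital subalgebra $\B\subset U(\gln[t])$
generated by all $B_{ij}$. Each term of the determinant has weight zero, so
$\B$ preserves weight subspaces. Its images in $\End(\M_\la)$ and
$\End(\M_\Llb)$ are denoted by $\B_\la$ and $\B_\Llb$.

\begin{lem}[\cite{CT1}, \cite{CF}]
\label{cramer}
Let $c\in\C$, and let $\psi_1,\dots,\psi_N\in e^{cu}R((u^{-1}))$ satisfy
\begin{equation}
\label{KZ}
(\der-K_j)\,\psi_j=\sum_{a=1}^Ne_{ja}(u)\,\psi_a,\qquad j=1,\dots,N.
\end{equation}
Then $\D^\B\psi_i=0$ for every $i$.
\end{lem}

\begin{proof}
Let $\xi_1,\dots,\xi_N$ be generators of an exterior algebra, commuting with
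all other symbols, and let $\eta_i=\sum_jD_{ij}\xi_j$. Then
$\eta_1\cdots\eta_N=\xi_1\cdots\xi_N\,\D^\B$. Since
$[x(u),y(u)]=-[x,y]'(u)$ for $x,y\in\gln$, we have
\[
[D_{ij},D_{al}]=-\delta_{ij}e'_{la}(u)-\delta_{il}e'_{ja}(u)
+\delta_{al}e'_{ji}(u)+\delta_{aj}e'_{li}(u).
\]
This expression is symmetric in $j,l$. Therefore
$\eta_i\eta_a+\eta_a\eta_i=\sum_{j,l}[D_{ij},D_{al}]\,\xi_j\xi_l=0$ for all
$i,a$. System \eqref{KZ} says that $\sum_a\eta_a\psi_a=0$. Applying
$\prod_{a\ne i}\eta_a$ to this equality, we get
$\eta_1\cdots\eta_N\psi_i=0$.
\end{proof}

\subsection{Operators $Q_i(u)$}
Fix $i\in\{1,\dots,N\}$ and take commuting variables $x_j,y_j$, $j\ne i$.
Define the \emph{Gaussian average} of polynomials in these variables by
linearity and the rule
\[
\Bigl\langle\,\prod_{j\ne i}x_j^{\alpha_j}y_j^{\beta_j}\Bigr\rangle
=\prod_{j\ne i}\delta_{\alpha_j\beta_j}\,
\frac{\alpha_j!}{(K_j-K_i)^{\alpha_j}}\,.
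\]
It obeys the following rules of integration by parts, which are checked on
monomials:
\begin{equation}
\label{parts}
\langle\der_{y_j}F\rangle=(K_j-K_i)\langle x_jF\rangle,\qquad
\langle\der_{x_j}F\rangle=(K_j-K_i)\langle y_jF\rangle.
\end{equation}
Put $\bx_j=v_j+x_jv_i$ and $\by_j=v_j+y_jv_i$, and introduce the $N\times N$
matrix
\begin{equation}
\label{g}
g(\zeta)=\zeta\,v_iv_i^T+\sum_{j\ne i}\bx_j\by_j^T .
\end{equation}
The \emph{Baxter operator} $Q_i(u)\in R[u]$ is
\begin{equation}
\label{Q}
Q_i(u)=\langle G\rangle,\qquad G=g(u-z_1)\otimes\dots\otimes g(u-z_n).
\end{equation}

\begin{example}
Let $N=2$, $i=1$ and $\kappa=(K_2-K_1)^{-1}$. For $n=2$, in the basis
$v_1\otimes v_2$, $v_2\otimes v_1$ of the subspace of weight $(1,1)$, we have
\[
g(\zeta)=\begin{pmatrix}\zeta+x_2y_2&x_2\\ y_2&1\end{pmatrix},\qquad
Q_1(u)=\begin{pmatrix}u-z_1+\kappa&\kappa\\ \kappa&u-z_2+\kappa\end{pmatrix}.
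\]
\end{example}

\begin{lem}
\label{lead}
The operator $Q_i(u)$ preserves $\M_\la$ and acts there as a monic polynomial
$u^{\la_i}+Q_{i1}u^{\la_i-1}+\dots+Q_{i\la_i}$. Under the identification
\eqref{sym}, for $p\in\M_\la$ we have
\[
Q_{ij}\,p=(-1)^j\sigma_{ij}\,p+(\text{terms of degree less than }j+\deg p).
\]
\end{lem}

\begin{proof}
The matrix \eqref{g} factorizes:
\[
g(\zeta)=\exp\Bigl(\sum_{j\ne i}x_jE_{ij}\Bigr)
\Bigl(\zeta E_{ii}+\sum_{j\ne i}E_{jj}\Bigr)
\exp\Bigl(\sum_{j\ne i}y_jE_{ji}\Bigr).
\]
Hence $G=\exp(\sum x_je_{ij})\,T_i(u)\exp(\sum y_je_{ji})$, where $T_i(u)$
multiplies $v_{j_1}\otimes\dots\otimes v_{j_n}$ by
$\prod_{s:\,j_s=i}(u-z_s)$. Averaging gives a finite sum over
$\alpha=(\alpha_j)_{j\ne i}\in\Z_{\ge0}^{N-1}$:
\begin{equation}
\label{Qsum}
Q_i(u)=\sum_\alpha\Bigl(\prod_{j\ne i}
\frac{e_{ij}^{\alpha_j}}{\alpha_j!\,(K_j-K_i)^{\alpha_j}}\Bigr)\,
T_i(u)\,\Bigl(\prod_{j\ne i}e_{ji}^{\alpha_j}\Bigr).
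\end{equation}
Each term commutes with $S_n$ and preserves weights. Its last factor lowers the
$i$-th coordinate of the weight by $|\alpha|$. So on vectors of weight $\la$
the term is homogeneous of degree $\la_i-|\alpha|$ in $u,z_1,\dots,z_n$, and it
is zero if $|\alpha|>\la_i$. The term with $\alpha=0$ is $T_i(u)$, which acts
on \eqref{sym} as multiplication by
$u^{\la_i}+\sum_j(-1)^j\sigma_{ij}u^{\la_i-j}$.
\end{proof}

\subsection{Baxter equation}

\begin{prop}
\label{baxter}
We have $\D^\B\bigl(e^{K_iu}Q_i(u)\bigr)=0$ for $i=1,\dots,N$.
\end{prop}

\begin{proof}
Let $\ell$ be the row with entries $\ell_i=1$ and $\ell_j=-x_j$ for $j\ne i$.
Then $\ell\,\bx_j=0$, so $\ell\,g(\zeta)=\zeta v_i^T$. With the convention
$\der_{y_i}=0$, we get for every $j=1,\dots,N$
\[
\frac1\zeta\sum_a\ell_aE_{ja}\,g(\zeta)=v_jv_i^T
=(\ell_j\der_\zeta+\der_{y_j})\,g(\zeta).
\]
By the Leibniz rule,
$\sum_a\ell_ae_{ja}(u)\,G=(\ell_j\der+\der_{y_j})\,G$. Now take the average.
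By \eqref{parts},
\[
\sum_ae_{ja}(u)\,\langle\ell_aG\rangle
=(\der+K_i-K_j)\,\langle\ell_jG\rangle .
\]
Thus the functions $\psi_j=e^{K_iu}\langle\ell_jG\rangle$ satisfy \eqref{KZ}.
Since $\psi_i=e^{K_iu}Q_i(u)$, Lemma~\ref{cramer} applies.
\end{proof}

\subsection{Commutativity}
The algebra $\B$ is known to be commutative \cite{T}, \cite{CT2},
\cite{MTV3}. We need only the following statement, which can be verified
directly.

\begin{lem}
\label{comm}
The coefficients of $Q_1(u),\dots,Q_N(u)$ commute with each other.
\end{lem}

\begin{proof}
Let $K=\sum_jK_jE_{jj}$, and let $P_{sr}\in\End(V^{\otimes n})$ be the flip of
the factors $s$ and $r$. We first show that $Q_i(u)$ commutes with the Gaudin
Hamiltonians
\[
H_s=K^{(s)}+\sum_{r\ne s}\frac{P_{sr}}{z_s-z_r}\,,\qquad s=1,\dots,n.
\]
For the flip $P$ of $V\otimes V$ and columns $a,b,c,d$, we have
$(ab^T\otimes cd^T)P=ad^T\otimes cb^T$. Since $\der_{x_j}g=v_i\by_j^T$ and
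$\der_{y_j}g=\bx_jv_i^T$, this gives
\begin{align*}
\frac{[P,\,g(\zeta)\otimes g(\zeta')]}{\zeta'-\zeta}
&=\bigl(E_{ii}\otimes g(0)-g(0)\otimes E_{ii}\bigr)P\\
&=\sum_{j\ne i}\bigl(\der_{x_j}g\otimes\der_{y_j}g
-\der_{y_j}g\otimes\der_{x_j}g\bigr).
\end{align*}
Write $G=g_sG_s$, where $g_s=g(u-z_s)^{(s)}$ and $G_s$ is the product of the
other factors. Summing over $r\ne s$, we obtain
\[
[H_s-K^{(s)},G]=\sum_{j\ne i}\Bigl(\der_{y_j}\bigl((\der_{x_j}g_s)\,G_s\bigr)
-\der_{x_j}\bigl((\der_{y_j}g_s)\,G_s\bigr)\Bigr).
\]
By \eqref{parts}, the average of the right side is
$-\langle[K^{(s)},G]\rangle$, because
\[
\sum_{j\ne i}(K_j-K_i)(x_j\der_{x_j}-y_j\der_{y_j})\,g
=\sum_{j\ne i}(K_j-K_i)(x_jE_{ij}-y_jE_{ji})=-[K,g].
\]
Hence $[H_s,Q_i(u)]=0$.

As the $K_j$ are distinct, some combination $\sum_sc_sK^{(s)}$ has simple
spectrum on $V^{\otimes n}$. The same is true of $\sum_sc_sH_s$ when all
$|z_s-z_r|$ are large, and the commutant of such an operator is commutative.
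So $[Q_i(u),Q_j(u')]$ vanishes for $z$ in a nonempty open subset of $\C^n$.
Being polynomial in $z$, it vanishes identically.
\end{proof}

\section{Spaces of quasi-exponentials}
\label{spaces}

\subsection{Algebra $\cO_\la$}
Let $\cO_\la$ be the polynomial algebra in variables $f_{ij}$, $1\le i\le N$,
$1\le j\le\la_i$, with $\deg f_{ij}=j$. Put
\[
f_i(u)=e^{K_iu}\bigl(u^{\la_i}+f_{i1}u^{\la_i-1}+\dots+f_{i\la_i}\bigr).
\]
We regard a point of the affine space
$\Omega_\la=\operatorname{Spec}\cO_\la\simeq\C^n$ as the space of functions
spanned by the corresponding $f_1,\dots,f_N$. The Wronskian
$\Wr=\det\bigl(f_i^{(j-1)}(u)\bigr)$ has the form
\begin{equation}
\label{Wr}
\Wr=e^{(K_1+\dots+K_N)u}\prod_{i<j}(K_j-K_i)\,
\Bigl(u^n+\sum_{r=1}^n(-1)^r\Sigma_r\,u^{n-r}\Bigr),\qquad\Sigma_r\in\cO_\la .
\end{equation}
So the matrix $\bigl(e^{-K_iu}f_i^{(j-1)}(u)\bigr)$ is invertible over
$\cO_\la((u^{-1}))$. By Cramer's rule, there is a unique operator
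\[
\D^\cO=\der^N+\sum_{i=1}^NF_i(u)\,\der^{N-i},\qquad
F_i(u)=\sum_{j\ge0}F_{ij}u^{-j},\qquad F_{ij}\in\cO_\la,
\]
which annihilates $f_1,\dots,f_N$. The next lemma and its proof follow
\cite[Section~4.2]{MTV1}.

\begin{lem}
\label{gen}
The subalgebra $A\subset\cO_\la$ generated by all $F_{ij}$ is equal to
$\cO_\la$.
\end{lem}

\begin{proof}
Write $\D^\cO=\sum_{r\ge0}u^{-r}\chi_r(\der)$, where the $\chi_r$ are
polynomials over $A$. The top coefficient of the equation
$e^{-K_iu}\D^\cO f_i=0$ gives $\chi_0(K_i)=0$. Hence
$\chi_0(x)=\prod_i(x-K_i)$, and
\[
e^{-K_iu}\,\D^\cO(e^{K_iu}u^m)\in
\bigl(m\chi_0'(K_i)+\chi_1(K_i)\bigr)u^{m-1}+u^{m-2}A[[u^{-1}]].
\]
The coefficient of $u^{\la_i-1}$ in the same equation gives
$\chi_1(K_i)=-\la_i\chi_0'(K_i)$. The coefficient of $u^{\la_i-j-1}$ then gives
$j\chi_0'(K_i)f_{ij}\in A+\sum_{r<j}Af_{ir}$. Since $\chi_0'(K_i)$ is a nonzero
number, $f_{ij}\in A$ by induction on $j$.
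\end{proof}

\subsection{Algebra $\cO_\Llb$}
The nonzero elements of an $N$-dimensional space of entire functions have
exactly $N$ different orders of vanishing at a given point. These orders are
$d_1(\mu),\dots,d_N(\mu)$ for a unique partition $\mu$, which we call the
\emph{type} of the space at the point. The Wronskian of the space vanishes
there to order $|\mu|$.

Let $\Omega_\Llb\subset\Omega_\la$ consist of the spaces having type
$\la^{(s)}$ at $b_s$ for all $s$. As in \cite[Section~5.1]{MTV1}, its scheme
structure is given by the usual equations of Schubert cells. Namely, let $J_s$
be the $N\times N$ matrix whose $(i,j)$ entry is the coefficient of
$(u-b_s)^{d_j(\la^{(s)})}$ in the Taylor series of $f_i(u)$. In the open set
where $J_1,\dots,J_k$ are invertible, the scheme $\Omega_\Llb$ is defined by
\begin{equation}
\label{cell}
\sum_{m=1}^N(J_s^{-1})_{im}\,f_m(u)\equiv0
\mod (u-b_s)^{d_i(\la^{(s)})}\qquad\text{for all }i,s.
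\end{equation}
For given $i,s$, these are $\la^{(s)}_i+N-i$ equations, of which $N-i$ hold by
the definition of $J_s$. This leaves $n$ equations in total. Let $\cO_\Llb$ be
the algebra of functions on this scheme. Its \emph{coregular representation} is
the dual $(\cO_\Llb)^*$ of the regular one.

\begin{prop}
\label{dim}
The scheme $\Omega_\Llb$ is a finite closed subscheme of $\Omega_\la$, and
\[
\dim\cO_\Llb=\dim\M_\Llb .
\]
The regular and coregular representations of $\cO_\Llb$ are isomorphic.
\end{prop}

\begin{proof}
Let $Y=\mathbb P^{\la_1}\times\dots\times\mathbb P^{\la_N}$ be the variety of
tuples of nonzero polynomials $p_i$ with $\deg p_i\le\la_i$, each taken up to a
scalar. Then $\Omega_\la$ is the affine chart of $Y$ where $\deg p_i=\la_i$ for
all $i$. For a point of $Y$, let $X$ be the span of the functions
$e^{K_iu}p_i(u)$, and let $\nu^{(s)}$ be its type at $b_s$. As in \eqref{Wr},
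the Wronskian of $X$ has $\sum_i\deg p_i$ zeros. Therefore
\begin{equation}
\label{ineq}
\sum_{s=1}^k|\nu^{(s)}|\le\sum_{i=1}^N\deg p_i\le n .
\end{equation}
In particular, no nonzero element of $X$ is divisible by $(u-b_s)^{n+N}$.
Taking jets at $b_1,\dots,b_k$ thus defines a morphism $\varphi:Y\to\Gr^k$,
where $\Gr$ is the Grassmannian of $N$-planes in $\C[\zeta]/(\zeta^{n+N})$. The
dual tautological bundle of each factor pulls back to a sum of $N$ line bundles
whose first Chern classes are the hyperplane classes $h_1,\dots,h_N$ of the
factors of $Y$.

We use the following standard facts \cite[Section~14.7]{F}. The planes of type
$\mu$ at $\zeta=0$ form a smooth cell $C_\mu\subset\Gr$ of codimension $|\mu|$.
Its closure is the union of the cells $C_\nu$ with $\nu\supseteq\mu$. By the
Giambelli formula, the class of the closure is $s_\mu$ evaluated at the Chern
roots of the dual tautological bundle.

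Let $C=\prod_sC_{\la^{(s)}}$. At a point of $\varphi^{-1}(\overline C)$ we have
$\nu^{(s)}\supseteq\la^{(s)}$ for all $s$. Then \eqref{ineq} forces
$\nu^{(s)}=\la^{(s)}$ and $\deg p_i=\la_i$. Hence
$\varphi^{-1}(\overline C)=\varphi^{-1}(C)=\Omega_\Llb$ as schemes. This scheme
is closed in $Y$ and lies in an affine chart, so it is finite.

The graph of $\varphi$ and $Y\times\overline C$ have complementary dimensions
in $Y\times\Gr^k$. They meet in this finite scheme and are smooth at its
points. So the length of the scheme is their intersection number
\cite[Proposition~8.2]{F}:
\[
\dim\cO_\Llb=\int_Y\ \prod_{s=1}^ks_{\la^{(s)}}(h_1,\dots,h_N).
\]
The integral is the coefficient of $h_1^{\la_1}\cdots h_N^{\la_N}$ in the
character of $\otimes_sL_{\la^{(s)}}$, that is, $\dim\M_\Llb$.

Finally, $\Omega_\Llb$ is finite and is cut out by $n$ equations in a smooth
variety of dimension $n$. Its local rings are therefore complete intersections,
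hence Gorenstein \cite[Corollary~21.19]{E}. For a finite-dimensional algebra,
this means that the regular representation is isomorphic to its dual.
\end{proof}

\section{The isomorphisms}
\label{isos}

\subsection{Algebras $\cO_\la$ and $\B_\la$}

\begin{thm}[cf.\ {\cite[Theorems 6.3 and 6.7]{MTV1}}]
\label{global}
The assignment $f_{ij}\mapsto Q_{ij}$ defines an isomorphism of algebras
$\tau:\cO_\la\to\B_\la$, and $\tau(F_{ij})$ is the image of $B_{ij}$. The map
$\cO_\la\to\M_\la$, $F\mapsto\tau(F)\,1$, is an isomorphism of
$\cO_\la$-modules which preserves degrees.
\end{thm}

\begin{proof}
By Lemmas~\ref{lead} and~\ref{comm}, the assignment defines a homomorphism
$\tau:\cO_\la\to\End(\M_\la)$. By Lemma~\ref{lead}, the map
$F\mapsto\tau(F)\,1$ sends a monomial in the $f_{ij}$ to the same monomial in
the $(-1)^j\sigma_{ij}$, plus terms of lower degree. In view of \eqref{sym},
this map is bijective and preserves degrees. In particular, $\tau$ is
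injective.

On $\M_\la$, the operator $\D^\B-\tau(\D^\cO)$ has order less than $N$. By
Proposition~\ref{baxter}, it annihilates the $N$ functions
$\tau(f_i(u))=e^{K_iu}Q_i(u)$. Their Wronski matrix is invertible by
\eqref{Wr}, so the operator is zero. Thus $\tau(F_{ij})$ is the image of
$B_{ij}$, and $\tau(\cO_\la)=\B_\la$ by Lemma~\ref{gen}.
\end{proof}

\subsection{Algebras $\cO_{\la,a}$ and $\B_{\la,a}$}
Let $a\in\C^n$, and let $\sigma_r(z)$ be the elementary symmetric polynomials
in all $n$ variables. Put
\[
\cO_{\la,a}=\cO_\la\Big/\sum_{r=1}^n(\Sigma_r-a_r)\,\cO_\la,\qquad
\M_{\la,a}=\M_\la\Big/\sum_{r=1}^n(\sigma_r(z)-a_r)\,\M_\la ,
\]
and let $\B_{\la,a}$ be the image of $\B$ in $\End(\M_{\la,a})$.

\begin{cor}[cf.\ {\cite[Theorem 6.9]{MTV1}}]
The map $\tau$ induces an isomorphism $\cO_{\la,a}\to\B_{\la,a}$, under which
$\M_{\la,a}$ is the regular representation.
\end{cor}

\begin{proof}
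We have $F_1(u)=-\Wr'/\Wr$, while $B_1(u)$ acts as
$-\sum_iK_i-\sum_s(u-z_s)^{-1}$. A monic polynomial is determined by its
logarithmic derivative, so $\tau(\Sigma_r)=\sigma_r(z)$. Now apply
Theorem~\ref{global}.
\end{proof}

\begin{rem}
In \cite[Section~2.6]{MTV1} the space $\M_{\la,a}$ is identified with a weight
subspace of a Weyl module. Neither this identification nor the corollary is
used below.
\end{rem}

\subsection{Algebras $\cO_\Llb$ and $\B_\Llb$}
By Lemma~\ref{quot}, the $\B$-module $\M_\Llb$ is a subquotient of $\M_\la$.
So Theorem~\ref{global} gives a surjective homomorphism
\begin{equation}
\label{epi}
\cO_\la\to\B_\Llb,\qquad F_{ij}\mapsto B_{ij}|_{\M_\Llb}.
\end{equation}

\begin{lem}
\label{local}
The homomorphism \eqref{epi} factors through $\cO_\Llb$.
\end{lem}

\begin{proof}
Write $A=\B_\Llb$. This is a finite-dimensional commutative algebra. We keep
the notation $f_i$, $J_s$ for the images under \eqref{epi}. On $\M_\Llb$, the
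coefficients of $\D^\B$ are rational functions of $u$. They take values in $A$,
since their expansions at infinity do. Thus $e^{-K_iu}\D^\B f_i=0$ is an
identity of $A$-valued rational functions, and we may expand it in powers of
$\zeta=u-b_s$.

Put $d_j=d_j(\la^{(s)})$. On $L_\La(b)$, the entry $D_{ij}$ sends $\zeta^m$ to
$(m\delta_{ij}-e_{ji}^{(s)})\,\zeta^{m-1}$ plus higher powers of $\zeta$. So by
\eqref{capelli},
\[
\D^\B\zeta^m=\prod_{j=1}^N(m-d_j)\ \zeta^{m-N}+(\text{higher powers of }\zeta).
\]
Consequently, \emph{the lowest term of any nonzero solution $f\in A[[\zeta]]$
of $\D^\B f=0$ has one of the degrees $d_1,\dots,d_N$}. The same holds with $A$
replaced by any of its residue fields.

Over a residue field, this says that the span of $f_1,\dots,f_N$ has type
$\la^{(s)}$ at $b_s$. Hence $J_s$ is invertible over every residue field, and
so over $A$. The function $\sum_m(J_s^{-1})_{im}f_m$ is a solution in
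$A[[\zeta]]$ whose coefficient of $\zeta^{d_j}$ is $\delta_{ij}$. Its lowest
term must therefore be $\zeta^{d_i}$, which gives \eqref{cell}.
\end{proof}

\begin{thm}[cf.\ {\cite[Theorem 6.12]{MTV1}}]
\label{main}
Let $K_1,\dots,K_N$ be distinct and let $b_1,\dots,b_k$ be distinct. Then
$F_{ij}\mapsto B_{ij}$ defines an isomorphism of algebras
$\cO_\Llb\to\B_\Llb$. Under this isomorphism, the module
$\M_\Llb=(\otimes_{s=1}^kL_{\la^{(s)}}(b_s))_\la$ is isomorphic to the
coregular representation of $\cO_\Llb$, and also to the regular one.
\end{thm}

\begin{proof}
For a finite-dimensional $\cO_\la$-module $M$, let $M^\La$ be the sum of its
generalized eigenspaces corresponding to the points of $\Omega_\Llb$. It is a
direct summand of $M$, and the functor $M\mapsto M^\La$ is exact. A space of
functions has only one type at each point, so the sets $\Omega_{\La',\la,b}$
are disjoint for different $\La'$. By Lemma~\ref{local}, applied to every
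$\La'$, our functor leaves $\M_\Llb$ unchanged and sends $\M_{\La',\la,b}$ to
zero for $\La'\ne\La$.

Take $W$ as in Lemma~\ref{quot} and $M=(W)_\la$. Then $M^\La\simeq\M_\Llb$, and
we obtain surjections of $\cO_\la$-modules
\[
\cO_\la\simeq\M_\la\to M\to M^\La\simeq\M_\Llb .
\]
By Lemma~\ref{local}, their composition factors through a surjection
$\cO_\Llb\to\M_\Llb$. The dimensions are equal by Proposition~\ref{dim}, so
$\M_\Llb$ is the regular representation of $\cO_\Llb$. In particular it is
faithful, and the surjection $\cO_\Llb\to\B_\Llb$ is an isomorphism. By
Proposition~\ref{dim} again, the regular representation is isomorphic to the
coregular one.
\end{proof}

\section{Applications}
\label{apps}

We first recover the description of the spectrum given in
\cite[Theorem~7.1]{MTV1}.

\begin{cor}
The algebra $\B_\Llb$ is a maximal commutative subalgebra of $\End(\M_\Llb)$.
Its eigenspaces are lines, and they correspond bijectively to the points of
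$\Omega_\Llb$. On the line corresponding to $X$, the operator $\D^\B$ acts as
the monic scalar differential operator with kernel $X$.
\end{cor}

\begin{proof}
A commutative algebra is its own commutant in the regular representation. The
eigenvectors of the coregular representation are the multiples of the
characters. Together with Theorem~\ref{main}, which identifies $\D^\B$ with
$\D^\cO$, these two facts give the claim.
\end{proof}

The proof also shows how to compute the space $X$ from an eigenvector without
solving a differential equation.

\begin{cor}
Under the isomorphism of Theorem~\ref{main}, the polynomial $e^{-K_iu}f_i(u)$
acts on $\M_\Llb$ by formula \eqref{Qsum} with
$T_i(u)=\prod_{s=1}^k(u-b_s)^{e_{ii}^{(s)}}$.
\end{cor}

\begin{proof}
On vectors of weight $\mu$ in $\V^S$, we have
\[
T_i(u)=u^{\mu_i}\exp\Bigl(-\sum_{r\ge1}\frac{e_{ii}\otimes t^r}{r\,u^r}\Bigr).
\]
This expression involves only the action of $\gln[t]$, so formula \eqref{Qsum}
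passes to all subquotients of $\V^S$. On $L_\La(b)$, the element
$e_{ii}\otimes t^r$ acts as $\sum_sb_s^r\,e_{ii}^{(s)}$, which gives the stated
product.
\end{proof}

\begin{thebibliography}{BFLMS}

\bibitem[BFLMS]{BFLMS}
V.~Bazhanov, R.~Frassek, T.~{\L}ukowski, C.~Meneghelli, M.~Staudacher,
\emph{Baxter Q-operators and representations of Yangians},
Nuclear Phys. B \textbf{850} (2011), 148--174; arXiv:1010.3699.

\bibitem[CF]{CF}
A.~Chervov, G.~Falqui, \emph{Manin matrices and Talalaev's formula},
J. Phys. A \textbf{41} (2008), 194006; arXiv:0711.2236.

\bibitem[CT1]{CT1}
A.~Chervov, D.~Talalaev, \emph{Universal $G$-oper and Gaudin eigenproblem},
arXiv:hep-th/0409007.

\bibitem[CT2]{CT2}
A.~Chervov, D.~Talalaev, \emph{Quantum spectral curves, quantum integrable
systems and the geometric Langlands correspondence}, arXiv:hep-th/0604128.

\bibitem[E]{E}
D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry},
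Graduate Texts in Math. \textbf{150}, Springer, 1995.

\bibitem[EFK]{EFK}
P.~Etingof, E.~Frenkel, D.~Kazhdan, \emph{A general framework for the analytic
Langlands correspondence}, arXiv:2311.03743.

\bibitem[FFR]{FFR}
B.~Feigin, E.~Frenkel, L.~Rybnikov, \emph{Opers with irregular singularity and
spectra of the shift of argument subalgebra},
Duke Math. J. \textbf{155} (2010), 337--363; arXiv:0712.1183.

\bibitem[F]{F}
W.~Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[HU]{HU}
R.~Howe, T.~Umeda, \emph{The Capelli identity, the double commutant theorem,
and multiplicity-free actions}, Math. Ann. \textbf{290} (1991), 565--619.

\bibitem[KMT]{KMT}
S.~Karp, E.~Mukhin, V.~Tarasov, \emph{Positivity and universal Pl\"ucker
coordinates for spaces of quasi-exponentials}, arXiv:2405.20229.

\bibitem[KP]{KP}
S.~Karp, K.~Purbhoo, \emph{Universal Pl\"ucker coordinates for the Wronski map
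and positivity in real Schubert calculus}, arXiv:2309.04645.

\bibitem[MTV1]{MTV1}
E.~Mukhin, V.~Tarasov, A.~Varchenko, \emph{Spaces of quasi-exponentials and
representations of $\gln$}, J. Phys. A \textbf{41} (2008), 194017;
arXiv:0801.3120.

\bibitem[MTV2]{MTV2}
E.~Mukhin, V.~Tarasov, A.~Varchenko, \emph{Schubert calculus and
representations of the general linear group},
J. Amer. Math. Soc. \textbf{22} (2009), 909--940.

\bibitem[MTV3]{MTV3}
E.~Mukhin, V.~Tarasov, A.~Varchenko, \emph{Bethe eigenvectors of higher
transfer matrices}, J. Stat. Mech. (2006), P08002.

\bibitem[MTV4]{MTV4}
E.~Mukhin, V.~Tarasov, A.~Varchenko, \emph{Generating operator of XXX or Gaudin
transfer matrices has quasi-exponential kernel}, SIGMA \textbf{3} (2007), 060;
arXiv:math/0703893.

\bibitem[P]{P}
K.~Purbhoo, \emph{An identity in the Bethe subalgebra of
$\C[\mathfrak S_n]$}, arXiv:2207.05743.

\bibitem[RSTV]{RSTV}
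R.~Rim\'anyi, V.~Schechtman, V.~Tarasov, A.~Varchenko, \emph{Cohomology of a
flag variety as a Bethe algebra}, arXiv:1102.0816.

\bibitem[T]{T}
D.~Talalaev, \emph{Quantization of the Gaudin system}, arXiv:hep-th/0404153.

\end{thebibliography}

\end{document}
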